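\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}

\title{The independence number of the Erd\H os--R\'enyi polarity graph:\\
new lower bounds and the exact value for even squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the known bounds on $\alpha(ER_q)$ for each of the four classes of prime powers $q$. For odd squares we raise the coefficient of $q^{3/2}$ in the lower bound from $1/2$ to $0.54$. For odd non-squares we raise it from $0.192$ to more than $1/2$. For even squares $q\ge16$ we prove that $\alpha(ER_q)=q^{3/2}-q+\sqrt q$. For even non-squares we gain a term of order $q\log q$, and we improve the leading coefficient along the odd powers of any fixed even non-square $r\ge 2^{11}$.
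\end{abstract}

\section{Introduction}

Let $B$ be a non-degenerate symmetric bilinear form on $\F_q^3$. The graph $ER_q$ has the points of $\PG(2,q)$ as vertices, and distinct points $\langle v\rangle,\langle w\rangle$ are adjacent when $B(v,w)=0$. All such forms are equivalent up to a scalar, so we may choose $B$ as convenient.

\subsection*{Previous results}

The eigenvalue method gives $\alpha(ER_q)\le q^{3/2}+\sqrt q+1$, and Mubayi and Williford \cite{MW} showed that this is the right order of magnitude. To our knowledge, the best lower bounds so far are the following, due to them and to Mattheus, Pavese and Storme \cite{MPS}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c}
q&\text{lower bound for }\alpha(ER_q)&\text{source}\\\hline
\text{odd square, }\sqrt q\equiv3\pmod 4&\frac12(q^{3/2}-\sqrt q)+q+1&\text{\cite{MPS}}\\
\text{odd square, }\sqrt q\equiv1\pmod 4&\frac12(q^{3/2}+3q)+1&\text{\cite{MPS}}\\
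\text{odd non-square}&\frac{120}{73\sqrt{73}}\,q^{3/2}\approx0.192\,q^{3/2}&\text{\cite{MW}}\\
\text{even square}&q^{3/2}-q+\sqrt q&\text{\cite{MW}}\\
\text{even non-square}&q^{3/2}/\sqrt2-q+\sqrt{q/2}&\text{\cite{MPS}}
\end{array}
\]
For even squares, Hobart and Williford \cite{HW} proved $\alpha(ER_q)\le q^{3/2}-q+\sqrt q+1$.

A less restrictive problem asks for the largest number $\bar\alpha(q)$ such that $\PG(2,q)$ has $\bar\alpha(q)$ points and $\bar\alpha(q)$ lines with no incidences between them. Elvey Price, Surani and Zhou \cite{ESZ} proved $\bar\alpha(q)\ge(\frac12-O(p^{\varepsilon-1/4}))q^{3/2}$, where $p$ is the characteristic. For square $q$, the constructions from unitals also have leading coefficient $\frac12$; see \cite{HMTW}.

\subsection*{New results}

Call a set of points \emph{strong} if $B(v,w)\ne0$ for all $\langle v\rangle,\langle w\rangle$ in it, equal or not. Let $\beta(q)$ be the largest size of a strong set. Clearly $\alpha(ER_q)\ge\beta(q)$. A strong set and its polar lines also show that $\bar\alpha(q)\ge\beta(q)$.

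\begin{theorem}\label{t:os}
Let $q$ be an even power of an odd prime $p$. Then
\[
\alpha(ER_q)\ge c_p\,q^{3/2},\qquad\text{where}\quad c_3=\frac59,\qquad c_p=\frac{13-p^{-2}}{24}\quad(p\ge5).
\]
In particular, $\alpha(ER_q)\ge0.54\,q^{3/2}$ for every odd square $q$.
\end{theorem}

\begin{theorem}\label{t:on}
Let $q$ be an odd power of an odd prime $p$, and let $\kappa=\frac{(2-\sqrt2)\pi}{3\zeta(3)}=0.5103\ldots$. Then
\[
\alpha(ER_q)\ge\beta(q)>\max\Big\{\frac12,\ \kappa-\frac2{\sqrt p}\Big\}\,q^{3/2}.
\]
\end{theorem}

\begin{theorem}\label{t:es}
If $q\ge16$ is an even power of $2$, then $\alpha(ER_q)=q^{3/2}-q+\sqrt q$.
\end{theorem}

\begin{theorem}\label{t:en}
Let $q$ be an odd power of $2$, and let $\F_r\subseteq\F_q$ be a subfield with $r\ge8$. Then
\[
\alpha(ER_q)\ge\beta(q)\ge\Big(\frac1{\sqrt2}+\frac{\ln r-7}{4\sqrt r}\Big)q^{3/2}.
\]
In particular, taking $r=q\ge 8$ gives $\alpha(ER_q)\ge q^{3/2}/\sqrt2+\frac14q(\ln q-7)$.
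\end{theorem}

Theorem~\ref{t:os} exceeds the bounds of \cite{MPS} whenever $\sqrt q\ge41$, and Theorem~\ref{t:en} does so whenever $q\ge128$. Theorem~\ref{t:on} also strengthens the bound of \cite{ESZ} for $\bar\alpha(q)$: it removes the error term, as those authors suspected was possible, and raises the constant for large $p$.

The gain in the leading coefficient in Theorem~\ref{t:en} is not uniform in $q$. For $q=2^n$ with $n$ prime, only the second-order term is improved. The asymptotic value of $\alpha(ER_q)$ remains open except for even squares.

The proofs use no computer search. The only substantial results we quote are Shearer's theorem, stated in Section~\ref{s:en}, and the bound of \cite{MPS} for odd squares $q\le121$.

\section{Two lemmas}

For odd $q$ we mostly use the form
\[
B_0\big((x,y,z),(x',y',z')\big)=yz'+zy'-xx'.
\]

\begin{lemma}\label{l:inf}
Let $S$ be a strong set for $B_0$ whose points all have $z\ne0$. If $x/z$ takes at most $m$ values on $S$, then $\beta(q)\ge|S|+q-m$.
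\end{lemma}

\begin{proof}
Add the point $(1,t,0)$ for every $t\in\F_q$ that is not one of these values. Its product with $(x,y,z)\in S$ is $tz-x\ne0$. The product of two added points, equal or not, is $-1$.
\end{proof}

The next lemma passes to extensions of odd degree. Similar reductions are used in \cite{MW,ESZ}.

\begin{lemma}\label{l:lift}
If $r$ is a prime power and $q=r^{2k+1}$, then
$\beta(q)/q^{3/2}\ge(1-r^{-2})\,\beta(r)/r^{3/2}$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Use the dot product, and write $\F_q=\F_r[T]/(P)$ with $\deg P=2k+1$. Fix one representative vector for each point of a largest strong set over $\F_r$. Consider all $f\in\F_r[T]^3$ of the form $f=vT^k+(\text{lower terms})$, where $v$ is one of these vectors and the coordinates of $f$ have greatest common divisor $1$.

For two such vectors $f,g$, equal or not, $f\cdot g$ has degree exactly $2k$, so it is non-zero modulo $P$. Suppose that $f$ and $g$ define the same point modulo $P$. Their cross product has degree at most $2k$ and is divisible by $P$, so it is zero. By the condition on common divisors, $g=cf$ with $c\in\F_r^*$, and the leading coefficients give $c=1$. Thus our vectors give distinct points of a strong set.

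For fixed $v$, let $a_k$ be the number of these vectors, with $a_0=1$. Extracting the monic greatest common divisor from an arbitrary vector with leading term $vT^k$ gives $r^{3k}=\sum_{j=0}^kr^ja_{k-j}$. Hence $a_k=r^{3k}-r^{3k-2}$, and $\beta(q)\ge a_k\beta(r)$.
\end{proof}

\section{Odd squares: proof of Theorem \ref{t:os}}

The known coefficient $\frac12$ can be obtained from points $(x,y,1)$ with $x$ in the subfield $\F_{\sqrt q}$; see \cite{MW,TT}. We use three cosets of the subfield. Each point must then satisfy three conditions of density about $\frac12$. A linear relation allows us to make these conditions positively correlated.

Put $r=\sqrt q$. If $r\le11$, then \cite{MPS} gives $\alpha(ER_q)\ge\frac12(r^3-r)+r^2+1\ge\frac59r^3$, which suffices. So assume $r\ge13$.

\subsection*{Reduction to an additive problem}

Choose $\theta\in\F_q\setminus\F_r$ with $\theta^2\in\F_r$, and put
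\[
(a_1,a_2,a_3)=(-1,0,1),\qquad(b_1,b_2,b_3)=(1,-2,1).
\]
A \emph{point of type $i$} is a point $P=(s+a_i\theta,\ t_0+t\theta,\ 1)$ with $s,t_0,t\in\F_r$. For such a point define
\[
u_j(P)=b_ib_j(t-a_js)\qquad(j=1,2,3).
\]
We have $\sum b_j=\sum a_jb_j=0$, the $a_j$ are distinct, and the $b_j$ are non-zero. So $(s,t)\mapsto(u_1,u_2,u_3)$ is a bijection from $\F_r^2$ onto the triples with sum zero. Each such triple therefore comes from exactly $r$ points of type $i$.

If $P$ has type $i$ and $P'$ has type $j$, the coefficient of $\theta$ in $B_0(P,P')$ is
\[
t+t'-a_js-a_is'=\frac{u_j(P)+u_i(P')}{b_ib_j}.
\]
Suppose that sets $A_{ij}\subseteq\F_r$ satisfy $0\notin A_{ij}+A_{ji}$ for all $i,j\in\{1,2,3\}$. Then
\[
S=\bigcup_{i=1}^3\{P\text{ of type }i:\ u_j(P)\in A_{ij}\text{ for }j=1,2,3\}
\]
is strong.

Put $h=(p-1)/2$. Below we choose sets $I_{ij}\subseteq\F_p$ such that
\begin{equation}\label{e:I}
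0\notin I_{ij}+I_{ji}\quad\text{for all }i,j,\qquad
|I_{ij}|=\begin{cases}h+1&i<j,\\ h&i\ge j.\end{cases}
\end{equation}
Let $\tau:\F_r\to\F_p$ be the trace, whose fibres have size $k=r/p$. Let $H$ contain one element of each pair $\{x,-x\}$ in $\ker\tau\setminus\{0\}$. Put
\[
A_{ij}=\tau^{-1}(I_{ij})\quad(i\ne j),\qquad A_{ii}=\tau^{-1}(I_{ii})\cup H.
\]
Condition \eqref{e:I} implies $0\notin I_{ii}$, and it follows that $0\notin A_{ij}+A_{ji}$ for all $i,j$.

Among the pairs $(y,z)\in\prod_{j\ne i}I_{ij}$, let $n_i$ be the number with $-(y+z)\in I_{ii}$, and let $z_i$ be the number with $y+z=0$. Put
\[
W=\sum_{i=1}^3\Big(n_i+\frac{z_i}2\Big).
\]
The number of triples with sum zero in $A_{i1}\times A_{i2}\times A_{i3}$ is $k^2n_i+\frac12k(k-1)z_i$. Also $z_1+z_2+z_3\le(h+1)+h+h<3p/2$. Hence
\[
|S|=r\Big(k^2W-\frac k2\sum_i z_i\Big)\ge\frac W{p^2}\,r^3-\frac34r^2.
\]
Lemma~\ref{l:inf} with $m=3r$ now gives
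\[
\beta(q)\ge\frac W{p^2}\,r^3+\frac{r^2}4-3r\ge\frac W{p^2}\,q^{3/2}.
\]
It remains to satisfy \eqref{e:I} with $W\ge c_pp^2$.

\subsection*{Choice of the sets}

For $p=3$ take
\[
(I_{ij})=\begin{pmatrix}\{1\}&\{1,2\}&\{0,1\}\\ \{0\}&\{2\}&\{0,1\}\\ \{1\}&\{1\}&\{1\}\end{pmatrix}.
\]
Then \eqref{e:I} holds. The pairs $(n_i,z_i)$ are $(2,1),(1,1),(1,0)$, so $W=5$.

For $p\ge5$, let $M_1,M_2,M_3$ be positive integers with sum $p$. Put $m_{12}=M_1$, $m_{32}=M_3$, $m_{13}=0$ and $m_{ji}=-m_{ij}$. Then $\sum_{j\ne i}m_{ij}\equiv M_i\pmod p$ for each $i$. Using integer intervals reduced modulo $p$, set
\[
I_{ii}=[1,h],\qquad I_{ij}=m_{ij}+[0,h]\quad(i<j),\qquad I_{ij}=m_{ij}+[1,h]\quad(i>j).
\]
Then $I_{ij}+I_{ji}\subseteq[1,p-1]$, so \eqref{e:I} holds.

For $i=1,2,3$, the pairs in $\prod_{j\ne i}I_{ij}$ correspond to the integer points $(y,z)$ of
\[
[0,h]^2,\qquad[1,h]\times[0,h],\qquad[1,h]^2,
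\]
respectively. Such a point contributes $1$ to $W$ if $h<M_i+y+z<p$, and it contributes $\frac12$ if $M_i+y+z=p$. We bound the loss relative to a contribution of $1$ from every point.

The minimum of $y+z$ is $i-1$. So at most $l_i(l_i+1)/2$ points have $M_i+y+z\le h$, where $l_i=h+2-i-M_i$. At the opposite corner, $M_i+y+z\ge p$ means $(h-y)+(h-z)\le M_i-1$. The loss there is at most $\binom{M_i}2+\frac12M_i=\frac12M_i^2$. Thus
\[
W\ge3h^2+3h+1-\frac12\sum_{i=1}^3\big(M_i^2+l_i(l_i+1)\big).
\]
Write $p=6n\pm1$ and choose as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
p&(M_1,M_2,M_3)&(l_1,l_2,l_3)&\text{bound for }W\\\hline
6n+1&(2n+1,2n,2n)&(n,n,n-1)&(39n^2+13n+1)/2\\
6n-1&(2n,2n,2n-1)&(n,n-1,n-1)&(39n^2-13n+1)/2
\end{array}
\]
In both cases the last entry equals $(13p^2-1)/24$. This proves Theorem~\ref{t:os}.\qed

\section{Odd non-squares: proof of Theorem \ref{t:on}}

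We construct sets of integer vectors whose products all lie strictly between $0$ and $p$. This principle, combined with counts of primitive lattice points, is used in \cite{ESZ} for $\bar\alpha(p)$. Our main construction uses a spherical cap of radius $45^\circ$, familiar from Witsenhausen's problem on spherical sets without orthogonal pairs \cite{W}. Two further constructions handle the smaller primes.

Put $u=p^{-1/2}$ and $\gamma=\beta(p)/p^{3/2}$. By Lemma~\ref{l:lift} it suffices to prove
\begin{equation}\label{e:goal}
(1-u^4)\gamma>\max\{\tfrac12,\ \kappa-2u\}.
\end{equation}
For $p<160^2$ the maximum is $\frac12$. Note also that $\gamma\ge\gamma_0$ with $\gamma_0\le1$ implies $(1-u^4)\gamma\ge\gamma_0-u^4$.

We use two estimates for $\Delta(g)=\big|\sum_{x\in\Z}g(x)-\int_{\mathbb R}g\big|$, where $g\ge0$ is continuous and compactly supported.
\begin{itemize}
\item[(E1)] If $g$ is unimodal, then $\Delta(g)\le\max g$. Indeed, each set $\{g>t\}$ is an interval, and its number of integers differs from its length by at most $1$. Now integrate over $t$.
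\item[(E2)] If $g$ is piecewise quadratic, $L$-Lipschitz, and concave on the interval that supports it, then $\Delta(g)\le L/3$. Indeed, the Euler--Maclaurin formula gives $\Delta(g)=\frac12\big|\int(\{x\}^2-\{x\}+\frac16)\,dg'(x)\big|$. The integrand has absolute value at most $\frac16$, and $g'$ has total variation at most $4L$.
\end{itemize}
We write $t_+=\max(t,0)$.

\subsection*{Case 1: $p>160^2$}

Use the dot product, and put $R=\sqrt p$. Let $\Pi$ be the set of primitive vectors in $\Z^3$ of length less than $R$. An open cap of angular radius $45^\circ$ covers a fraction $(2-\sqrt2)/4$ of the sphere. By averaging, some such cap contains the directions of at least $\frac{2-\sqrt2}4|\Pi|$ vectors of $\Pi$.

Any two of these vectors, equal or not, satisfy $0<v\cdot w<p$. Suppose that they define the same point modulo $p$. Then $p$ divides $v\times w$, which has length less than $p$, so $v\times w=0$. Primitivity and $v\cdot w>0$ give $v=w$. Hence
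\[
\beta(p)\ge\frac{2-\sqrt2}4\,|\Pi|.
\]

We now estimate $|\Pi|$. Counting by columns and using (E1), the number of lattice points in an open disc of radius $\rho$ about the origin differs from $\pi\rho^2$ by at most $4\rho+1$. Let $N(\rho)$ count the non-zero vectors of $\Z^3$ of length less than $\rho$, where $\rho\ge1$. Slice the ball into discs. Applying (E2) to $\pi(\rho^2-x^2)_+$ and then (E1) gives
\[
\Big|N(\rho)-\frac{4\pi}3\rho^3\Big|
\le1+\frac{2\pi\rho}3+\sum_{x\in\Z,\ |x|<\rho}\big(4\sqrt{\rho^2-x^2}+1\big)
\le2\pi\rho^2+11\rho.
\]
M\"obius inversion gives $|\Pi|=\sum_{d\le R}\mu(d)N(R/d)$. Since $R>160$, we have $\frac{4\pi}3R^3\sum_{d>R}d^{-3}\le3R$, and therefore
\[
|\Pi|\ge\frac{4\pi R^3}{3\zeta(3)}-3R-2\pi\zeta(2)R^2-11R(1+\ln R)
\ge\frac{4\pi R^3}{3\zeta(3)}-11R^2.
\]
Here we used $2\pi\zeta(2)<10.34$ and $(14+11\ln R)/R<0.44$. Thus $\gamma\ge\kappa-1.611u$, and $(1-u^4)\gamma\ge\kappa-1.62u$. As $\kappa-1.62/160>0.5001$, this proves \eqref{e:goal}.

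\subsection*{Case 2: $p<30^2$}

Use $B_0$, and take the integer vectors
\[
(x,y,1)\quad\text{with}\quad x^2<2y<p-x^2.
\]
They define distinct points modulo $p$. Since $|xx'|\le(x^2+x'^2)/2$, all their products $y+y'-xx'$ lie in $(0,p)$. For each $x$ there are exactly $(\frac{p-1}2-x^2)_+$ choices of $y$. Lemma~\ref{l:inf} gives
\[
\beta(p)\ge p+\sum_{x\in\Z}\Big(\frac{p-3}2-x^2\Big)_+.
\]
For $p=3,5,7$ the right side is $3,6,11$, and \eqref{e:goal} holds. For $p\ge11$, (E2) gives
\[
\beta(p)\ge p+\frac{\sqrt2}3\big((p-3)^{3/2}-\sqrt p\big)
\ge p+\frac{\sqrt2}3\Big(p^{3/2}-\frac{11}2\sqrt p\Big).
\]
Hence $(1-u^4)\gamma\ge0.4714+u-2.7u^2$. This concave function of $u$ exceeds $\frac12$ at $u=\frac1{30}$ and at $u=\frac13$, and so also between them.

\subsection*{Case 3: $30^2<p<160^2$}

Use $B_0$, and take two layers of integer vectors:
\begin{align*}
(x,y,1)&\quad\text{with}\quad x^2<2y<\min\{p-x^2,\ \tfrac34p-\tfrac13x^2\},\\
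(x,y,2)&\quad\text{with}\quad x^2<4y<p-3x^2\quad\text{and $x,y$ not both even}.
\end{align*}
Within each layer, all products lie in $(0,p)$, again because $|xx'|\le(x^2+x'^2)/2$. The product of $(x,y,1)$ and $(x',y',2)$ satisfies
\[
\big(x-\tfrac12x'\big)^2<2y+y'-xx'<p-\tfrac13\big(x+\tfrac32x'\big)^2,
\]
so it also lies in $(0,p)$. To see that the points are distinct, double the vectors of the first layer. All vectors then have the form $(X,Y,2)$ with $|X|<p/2$ and $0<Y<p$, and parity separates the two layers.

For given $x$, the intervals available for $y$ in the two layers have lengths
\[
g_1(x)=\big(\min\{\tfrac12p-x^2,\ \tfrac38p-\tfrac23x^2\}\big)_+,\qquad g_2(x)=\big(\tfrac14p-x^2\big)_+.
\]
Their integrals are $(\frac{\sqrt2}3-\frac{\sqrt6}{24})p^{3/2}$ and $\frac16p^{3/2}$. Applying (E2) to $g_1(x)$, $g_2(2x+1)$ and $g_2(2x)$ gives
\[
\sum_xg_1(x)\ge\Big(\frac{\sqrt2}3-\frac{\sqrt6}{24}\Big)p^{3/2}-\frac{\sqrt{2p}}3,\qquad
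\sum_{x\text{ odd}}g_2(x)+\frac12\sum_{x\text{ even}}g_2(x)\ge\frac{p^{3/2}}8-\sqrt p.
\]
An open interval of length $g$ contains at least $g-1$ integers and at least $g/2-1$ odd integers. There are at most $m=(\sqrt2+1)\sqrt p+2$ non-empty intervals in total, so rounding loses at most $m$ points. By Lemma~\ref{l:inf},
\[
\beta(p)\ge\Big(\frac{\sqrt2}3-\frac{\sqrt6}{24}+\frac18\Big)p^{3/2}-\Big(1+\frac{\sqrt2}3\Big)\sqrt p+p-2m
\ge0.4943\,p^{3/2}+p-6.5\sqrt p.
\]
Hence $(1-u^4)\gamma\ge0.4943+u-7u^2$. This concave function exceeds $\frac12$ at $u=\frac1{160}$ and at $u=\frac1{30}$. This completes the proof of Theorem~\ref{t:on}.\qed

\section{Lower bounds for even $q$: proof of Theorem \ref{t:en}}\label{s:en}

Let $q=2^n$. On $V=\F_q^2$ take the alternating form $[v,w]=v_1w_2+v_2w_1$, and use
\[
B\big((v,z),(w,z')\big)=[v,w]+zz'.
\]
Identify $v\in V$ with the point $(v,1)$. These points are not self-orthogonal, and $v,w$ are adjacent exactly when $[v,w]=1$. Every independent subset of $V$ is therefore strong.

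We first recall the construction from Denniston arcs used in \cite{MW,MPS}. Let $\Tr:\F_q\to\F_2$ be the trace, choose $\delta$ with $\Tr\delta=1$, and put $Q(v)=v_1^2+v_1v_2+\delta v_2^2$. Then $Q$ vanishes only at $0$, takes every non-zero value $q+1$ times, and satisfies $Q(v+w)=Q(v)+Q(w)+[v,w]$.

\begin{lemma}\label{l:den}
Let $Q(v)=\lambda$ and $\mu\in\F_q$. Then $v$ has exactly two neighbours in $Q^{-1}(\mu)$ if $\Tr(\lambda\mu)=1$, and none otherwise.
\end{lemma}

\begin{proof}
This is clear for $v=0$. Otherwise the neighbours of $v$ in $V$ are the vectors $w_0+tv$, $t\in\F_q$, where $[v,w_0]=1$. We have $Q(w_0+tv)=\lambda t^2+t+Q(w_0)$. This equals $\mu$ for two values of $t$ if $\Tr(\lambda(Q(w_0)+\mu))=0$, and for none otherwise. It never equals $0$, so $\Tr(\lambda Q(w_0))=1$.
\end{proof}

The form $\Tr(\lambda\mu)$ is alternating on the $(n-1)$-dimensional $\F_2$-space $\ker\Tr$. It therefore vanishes identically on some subspace $N\subseteq\ker\Tr$ of size $d=2^{\lfloor n/2\rfloor}$. By Lemma~\ref{l:den}, $Q^{-1}(N)$ is an independent set of size $dq-q+d$. For even $n$, this is the lower bound in Theorem~\ref{t:es}.

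Now let $n\ge3$ be odd, so that $d=\sqrt{q/2}\ge2$ and $\Tr1=1$. It was observed in \cite{MPS} that this independent set is not maximal. We show that many points can be added simultaneously. Let $N_0$ be a subgroup of index $2$ in $N$, and put $\Lambda=1+(N\setminus N_0)$. Let $G$ be the graph induced on $Q^{-1}(\Lambda)$. It has $(q+1)d/2$ vertices.

For $\mu\in\Lambda$ we have $\Tr(\lambda\mu)=0$ if $\lambda\in N$, and $\Tr(\lambda\mu)=1$ if $\lambda\in\Lambda$. By Lemma~\ref{l:den}, $G$ is $d$-regular and has no edges to $Q^{-1}(N)$. Moreover, $G$ is triangle-free. Indeed, the only common neighbour of adjacent vertices $v,w$ of $G$ is $v+w$, and $Q(v+w)=Q(v)+Q(w)+1$ lies in $1+N_0$, which is disjoint from $\Lambda$.

Shearer's theorem \cite{Sh} states that a triangle-free graph with $\nu$ vertices and average degree $d>1$ has an independent set of size at least $\nu(d\ln d-d+1)/(d-1)^2$. This is at least $\nu(\ln d-1)/d$, so $\alpha(G)\ge\frac q2(\ln d-1)$. Hence $V$ contains an independent set of size at least
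\[
dq-q+d+\frac q2(\ln d-1)
=\frac{q^{3/2}}{\sqrt2}+\frac q4(\ln q-\ln2-6)+d
\ge\frac{q^{3/2}}{\sqrt2}+\frac q4(\ln q-7)+1.
\]

To prove Theorem~\ref{t:en}, carry out this construction over $\F_r$. The resulting strong set has at most $r^2$ points, so multiplying its size by $1-r^{-2}$ loses at most $1$. Since $q$ is an odd power of $r$, Lemma~\ref{l:lift} gives the theorem.\qed

\section{Even squares: the upper bound in Theorem \ref{t:es}}

Let $q=r^2$, where $r\ge4$ is a power of $2$, and keep the model of Section~\ref{s:en}. Suppose that $I$ is an independent set of size exactly $r^3-r^2+r+1$. We first determine the structure of $I$ by an eigenvalue argument. We then exclude that structure using polynomials, in the spirit of the work of Ball, Blokhuis and Mazzocca on maximal arcs \cite{BBM}.

Partition $V^*=V\setminus\{0\}$ into the $q+1$ \emph{fibres} $\F_q^*v$. The vertices of $ER_q$ outside $V$ are the $q+1$ \emph{absolute points} $(v,0)$, one for each fibre. The absolute point of a fibre is adjacent to $0\in V$ and to every vector of that fibre.

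Let $a$ be the number of absolute points in $I$. Call their fibres \emph{special} and the other fibres \emph{ordinary}. Put $S=I\cap V^*$, $s=|S|$ and $s_F=|S\cap F|$. Thus $s_F=0$ for every special fibre $F$.

\begin{lemma}\label{l:str}
There are $2r$ special fibres and $(r-1)^2$ ordinary fibres, and $s_F=r+1$ for each ordinary fibre $F$. Every vector in a special fibre has $r-1$ neighbours in $S$. Every vector in an ordinary fibre has $0$ or $r$ neighbours in $S$.
\end{lemma}

\begin{proof}
Let $A$ be the real adjacency matrix of the graph induced on $V^*$. Each vector has no neighbour in its own fibre and exactly one in every other fibre. Two distinct vectors have one common neighbour in $V^*$ if they lie in different fibres, and none otherwise. So $A$ preserves the space of functions that are constant on each fibre, and $A^2$ is multiplication by $q$ on its orthogonal complement.

Let $\phi$ be the function equal to $s_F/(q-1)$ on each fibre $F$. Put $f=\one_S-\phi$ and $g=(A+r)f$. Both $f$ and $g$ have sum zero on every fibre, and
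\begin{equation}\label{e:g}
g=(A+r)\one_S-\frac{s+(r-1)s_F}{q-1}\qquad\text{on }F.
\end{equation}
Write $\Sigma=\sum_Fs_F^2$. Then $\|f\|^2=s-\Sigma/(q-1)$. Since $S$ is independent, $\langle f,Af\rangle=-\langle\phi,A\phi\rangle=-(s^2-\Sigma)/(q-1)$. Therefore
\begin{equation}\label{e:D}
\|g\|^2=2r\big(r\|f\|^2+\langle f,Af\rangle\big)=\frac{2rD}{q-1},\qquad
D:=r(q-1)s-s^2-(r-1)\Sigma.
\end{equation}

From $D\ge0$ and $\Sigma\ge s^2/(q+1)$ we obtain $s\le(r-1)(q+1)=|I|-2$. So $a\ge1$, and hence $0\notin I$. Write $a=r+1+t$ with $t\in\Z$. Then $s=r^3-r^2-t$, and there are $m=r^2-r-t$ ordinary fibres.

Summing $(s_F-r)(s_F-r-1)\ge0$ over the ordinary fibres gives $\Sigma\ge(2r+1)s-r(r+1)m$. Consequently
\begin{equation}\label{e:t}
0\le D\le st+(q-1)(rm-s)=t(r-1-t).
\end{equation}
Thus $0\le t\le r-1$. Put $e=r-1-t$, so that $s=(r-1)(q-1)+e$.

On a special fibre, \eqref{e:g} shows that $g+e/(q-1)$ is integer-valued. Its sum over the fibre is $e$, so its sum of squares is at least $e$. The sum of $g^2$ over this fibre is therefore at least $e-e^2/(q-1)$. With \eqref{e:D} and \eqref{e:t}, this yields
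\[
a\,e\,(q-1-e)\le2rte.
\]
But $a(q-1-e)\ge(r+1)r(r-1)>2rt$. Hence $e=0$.

It follows that $a=2r$, $m=(r-1)^2$, $s=(r+1)m$ and $D=0$. Equality in \eqref{e:t} forces $s_F\in\{r,r+1\}$ on the ordinary fibres, so $s_F=r+1$ on all of them. Finally, $g=0$ by \eqref{e:D}. So by \eqref{e:g}, $(A+r)\one_S$ equals $r-1$ on special fibres and $r$ on ordinary fibres. This gives the stated numbers of neighbours.
\end{proof}

From now on we compute in characteristic $2$. Define
\[
R(T,w)=\prod_{v\in S}\big(1+[v,w]T\big)=\sum_{j\ge0}\sigma_j(w)T^j.
\]
Each $\sigma_j$ is a homogeneous polynomial of degree $j$ in the two coordinates of $w$, or is zero. For $w\in V^*$ and $c\in\F_q^*$, the vectors $v\in S$ with $[v,w]=c$ are exactly the neighbours of $w/c$ in $S$. By Lemma~\ref{l:str},
\[
\begin{array}{ll}
R(T,w)=(1+T^{q-1})^{r-1}&\text{if $w$ lies in a special fibre},\\[3pt]
R(T,w)\in\F_q[T^r]&\text{if $w$ lies in an ordinary fibre}.
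\end{array}
\]
A non-zero binary form of degree $j$ vanishes on at most $j$ fibres. Hence
\begin{equation}\label{e:sig}
\sigma_j\text{ is the zero polynomial whenever }j\le q-2\text{ and }r\nmid j.
\end{equation}
The form $\sigma_{q-1}$ vanishes on the ordinary fibres. It is not the zero polynomial, because it takes the value $r-1=1$ on the special fibres.

We claim that every ordinary fibre is a multiple zero of $\sigma_{q-1}$. Fix $w$ in an ordinary fibre, and extend it to a basis $w,w'$ of $V$. For $v\in S$ put $x_v=[v,w]$ and $y_v=[v,w']$. Let $\sigma_j'$ be the coefficient of $X$ in $\sigma_j(w+Xw')$. Differentiating $R(T,w+Xw')$ at $X=0$ gives, in $\F_q[[T]]$,
\begin{equation}\label{e:der}
\sum_j\sigma_j'T^j=R(T,w)\sum_{v\in S}\frac{y_vT}{1+x_vT}=R(T,w)\sum_{j\ge1}\mu_jT^j,
\qquad\mu_j:=\sum_{v\in S}y_vx_v^{j-1},
\end{equation}
where $0^0=1$. Since $R(T,w)^{-1}\in\F_q[[T^r]]$, equations \eqref{e:sig} and \eqref{e:der} show that $\mu_j=0$ whenever $j\le q-2$ and $r\nmid j$.

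For $c\in\F_q^*$ and $x\in\F_q$, the sum $\sum_{i=1}^{q-1}(x/c)^i$ is $1$ if $x=c$, and $0$ otherwise. Therefore
\[
c^{-1}\sum_{v\in S,\ x_v=c}y_v=\sum_{j=2}^q\mu_jc^{-j}=\mu_{q-1}+\sum_{i=1}^r\mu_{ir}\,(c^{-r})^i.
\]
There are $r+1$ values of $c$ with $w/c\in S$. For each of them the sum on the left is empty, because $S$ is independent. The map $c\mapsto c^{-r}$ is injective, so the polynomial $\mu_{q-1}+\sum_{i=1}^r\mu_{ir}Z^i$ has $r+1$ distinct roots. Its degree is at most $r$, so it is zero. Thus $\mu_j=0$ for all $1\le j\le q$, and \eqref{e:der} gives $\sigma'_{q-1}=0$. This proves the claim.

The non-zero binary form $\sigma_{q-1}$ has degree $r^2-1$ and at least $(r-1)^2$ distinct multiple zeros. Hence $2(r-1)^2\le r^2-1$, that is, $r\le3$. This contradicts $r\ge4$. So $\alpha(ER_q)\le r^3-r^2+r$, which matches the construction in Section~\ref{s:en} and proves Theorem~\ref{t:es}.\qed

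\end{document}
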